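\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\TT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\ann}{\mathfrak a}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Vanishing topology of codimension 1 multi-germs\\ of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $\A_e$-codimension 1 multi-germs $(\CC^n,S)\to(\CC^p,0)$, $n\ge p-1$, in the nice dimensions and in every corank, and compute their image or discriminant Milnor numbers. Cooper, Mond and Wik Atique showed that in corank 1 this number is 1 and the germ is quasihomogeneous. Both statements hold in every corank unless $6\le n=p\le 8$ or $12\le n=p-1\le14$. In each of these dimensions both fail, and the exceptions have Milnor number 3 or 4. We also prove the converse: in the nice dimensions, a multi-germ of any corank with image Milnor number 1 has $\A_e$-codimension 1.
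\end{abstract}

\section{Introduction}

Let $f:(\CC^n,S)\to(\CC^p,0)$ be a multi-germ of finite $\A_e$-codimension, where $n\ge\max(1,p-1)$ and $(n,p)$ are nice dimensions (\cite{mather}). For $p=n$ this means $n\le8$, and for $p=n+1$ it means $n\le14$. Submersive branches are ignored throughout. Up to homotopy, the discriminant of a stable perturbation of $f$ (its image, if $p=n+1$) is a wedge of $(p-1)$-spheres (\cite{DM},\cite{mondv}). We write $\mu(f)$ for their number, the {\bf discriminant} or {\bf image Milnor number}.

For $n\ge p$, Damon and Mond \cite{DM} proved that $\mu(f)\ge\A_e\mbox{-codim}(f)$, with equality for quasihomogeneous $f$. Mond's conjecture is the same assertion for $p=n+1$; see \cite{JS},\cite{mondv},\cite{wires} for $n\le2$, and \cite{rimanyi} for corank 1 and $n=3$. As evidence for it, Cooper, Mond and Wik Atique proved in \cite{CMW}, Theorems 7.1 and 7.2, that a multi-germ of {\em corank 1} and $\A_e$-codimension 1 is quasihomogeneous and has $\mu=1$. This leaves two questions.

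\medskip
\noindent{\bf Question I} Can the hypothesis on the corank be removed?

\noindent{\bf Question II} When $p=n+1$, does $\mu(f)=1$ force $\A_e$-codimension 1?
\medskip

In arbitrary corank, Gim\'enez Conejero and Nu\~no-Ballesteros \cite{weak} showed that $\mu(f)=0$ only for stable germs, and Mond \cite{two} studied a codimension 1 germ $\CC^5\to\CC^6$ of corank 2, which has $\mu=1$. The problem of deciding which stable germs have a section of codimension 1 was taken up by Damon \cite{legacy} and by Oset Sinha, Ruas and Wik Atique \cite{ORW}, who found the dimensions in which every stable mono-germ has one. Some cases of our classification overlap with those papers; for example, the algebra $I_{3,3}$ is excluded in \cite{ORW}.

We answer both questions in all the nice dimensions. Put
$$I_{a,b}=\frac{\OO_2}{(xy,x^a+y^b)},\qquad III_{a,b}=\frac{\OO_2}{(x^a,xy,y^b)},\qquad \Theta=\frac{\OO_2}{(x^2+y^3,y^4)}.$$

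\noindent{\bf Theorem \ref{main1}} A multi-germ of $\A_e$-codimension 1 is quasihomogeneous and has $\mu=1$, unless one of its branches has local algebra $I_{3,b}$ with $b\ge4$, or $\Theta$. In those cases it is not quasihomogeneous, and $\mu=3$ or $\mu=4$ respectively. Such germs exist exactly when $6\le n=p\le8$ or $12\le n=p-1\le14$.

\medskip
\noindent{\bf Theorem \ref{main2}} An $\A$-finite multi-germ $(\CC^n,S)\to(\CC^{n+1},0)$, $n\le14$, has $\mu=1$ if and only if it is quasihomogeneous of $\A_e$-codimension 1. For $n\le11$, $\mu=1$ is equivalent to $\A_e$-codimension 1.
\medskip

The first exception with $p=n+1$ is the germ $(\CC^{12},0)\to(\CC^{13},0)$ which sends $(x,y,u,v,w)$ to
\begin{multline*}
\bigl(u,\,v,\,w,\ xy,\ x^3+y^4+u_1x+u_2x^2+v_1y+v_2y^2+v_3y^3,\\
w_1x+w_2x^2+w_3y+w_4y^2+w_5y^3+(u_2+v_3)x^3\bigr).
\end{multline*}
It has $\A_e$-codimension 1 and image Milnor number 3.

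Both theorems rest on a complete list of the codimension 1 multi-germs (Theorem \ref{classification}). For $p\ge n$, apart from the exceptions above, their local algebras are the Milnor algebras of the simple function singularities and the quotients of these by their socles. In Section \ref{multiple} we use Hilbert schemes to pass from a map to the deformations of its fibre. The possible fibres are found in Section \ref{algebras} and assembled into multi-germs in Section \ref{multigerms}. Section \ref{topology} computes $\mu$. We work over $\CC$, and do not treat the good real perturbations of \cite{CMW}.

We close the introduction with some notation and a uniqueness lemma. Let $F:(X,S)\to(Y,0)$ be a stable unfolding of $f$, with parameters $t:Y\to\CC^d$, and let $\Lift F$ be its module of liftable vector fields. Write $Q=\prod Q_i$ for the ring of the fibre over $0$, with one factor for each branch, and set
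$$\TT=\theta(F)/dF(\theta_X)\simeq\theta_Y/\Lift F,\qquad T=\TT/\m_Y\TT=\textstyle\bigoplus T_i.$$
The $Q$-module $T$ is the ${\cal K}_e$-normal space. The least number of parameters in a stable unfolding of $f$ is
$$d_0(f)=\dim\coker(T_0\CC^p\to T)\ \ge\ \dim T-p.$$
When $d=1$ we put $R=\OO_Y/dt(\Lift F)$. By Damon's theorem \cite{damon},
$$\A_e\mbox{-codim}(f)=\dim R/tR.$$
If $d=1$ and $f$ is unstable, the differential of $t$ at $0$ descends to a non-zero linear form $\lambda$ on $T$. We denote its annihilator by
$$\ann=\{q\in Q:\lambda(qT)=0\}.$$
The following is a variant of \cite{CMW}, Lemma 3.12.

\begin{lem}\label{unique}
Two germs of $\A_e$-codimension 1 are $\A$-equivalent if their 1-parameter stable unfoldings are $\A$-equivalent as maps.
\end{lem}
\begin{proof}
Regard the germs as sections $t_0=0$ and $t_1=0$ of the same $F$, and put $t_s=(1-s)t_0+st_1$. The ideal $dt_s(\Lift F)+(t_s)$ lies in $\m_Y$, and equals $\m_Y$ for $s$ outside a finite set. Near any such $s$, Nakayama's lemma gives $t_1-t_0=\eta_s(t_s)+a_st_s$, with $\eta_s\in\Lift F$ and $a_s$ holomorphic in $s$. Integrating $\partial_s-\eta_s$ and a lift of it trivialises the family of sections. The origin is preserved, being the only zero of the ideal. The complement of a finite set in $\CC$ is connected, so the lemma follows.
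\end{proof}

\section{Multiple points}\label{multiple}

In this section $\ell=p-n$ is $0$ or $1$, $F$ is a finite representative, and $\delta=\dim Q$. For $k\ge1$ let
$$H_k=\{(Z,y)\in\Hilb^k(X)\times Y:\ Z\subset F^{-1}(y)\}.$$
This space is proper over $Y$. Let $U_k$ be the open subset where $Z$ is reduced. Its complement is defined locally by the discriminant $h=\det(\tr(e_ie_j))$, where the $e_i$ are a basis of $\OO_Z$. The space $H_\delta$ is the subspace of $Y$ over which $F_*\OO_X$ is free of rank $\delta$.

Since $F$ is stable, the map
\begin{equation}\label{onto}
\theta_X|_Z\oplus T_yY\to\theta(F)|_Z,\qquad(\xi,\eta)\mapsto dF(\xi)-\eta
\end{equation}
is onto at each point of $H_k$. Its kernels form a vector bundle $E_k$ of rank $\dim Y-k\ell$. At a point $Z=\Spec Q/I$ over $0$, the image of $E_k$ in $T_0Y$ is the preimage of $IT$. For related descriptions of logarithmic vector fields see \cite{BEB},\cite{stapleton}.

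We shall use the following condition on $Z$:

\medskip
\noindent$(*)$ each connected component of $Z$ is planar, or is defined by four equations in $\CC^3$.
\medskip

\noindent The ideals in question are in the linkage class of a complete intersection. Hence such a $Z$ is a limit of reduced schemes and a smooth point of the Hilbert scheme (\cite{buchweitz}; see also the introduction of \cite{JRS}).

\begin{lem}\label{bundle}
\begin{enumerate}
\item The sections of $E_k$ are the pairs consisting of a vector field $v$ on $H_k$ and a lift of $v$ to the universal family. Over $U_k$, $E_k$ is the tangent bundle.
\item There is a linear form $a$ on $E_k$ with $v(h)=ah$. For $D\in\Der\OO_Z$, the element $(D,0)$ of $E_k$ has $v=0$ and $a=2\tr D$.
\item If $Z$ satisfies $(*)$, then near $Z$ the space $H_k$ is smooth of dimension $\dim Y-k\ell$, $U_k$ is dense, and the universal family is a versal deformation of $Z$.
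\end{enumerate}
\end{lem}
\begin{proof}
A section $(\xi,\eta)$ moves the embedding of the universal family to first order by $\xi$, so that it lies over $y+\varepsilon\eta$. The universal property turns this into a pair $(v,\tilde v)$. Conversely, applying $\tilde v$ and $v$ to the coordinates of $X$ and $Y$ gives $(\xi,\eta)$. Over $U_k$ every $v$ lifts uniquely. This proves (1).

If $\tilde v(e_i)=\sum b_{ij}e_j$, then $v(h)=2(\sum b_{ii})h$, since the trace commutes with derivations. This gives (2).

Finally, $H_k$ is the zero set in $\Hilb^k(X)\times Y$ of the section $(F-y)|_Z$. By the surjectivity of (\ref{onto}), this section is already transverse to zero along the flows of vector fields on $X$ and $Y$. Those flows do not change the isomorphism type of $Z$. So $\Hilb^k(X)\times Y$, with its universal family, is locally the product of $H_k$ and a trivial smooth factor, and (3) follows.
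\end{proof}

Counting dimensions in (\ref{onto}) and in the tangent space of the Hilbert scheme gives
\begin{equation}\label{dims}
\dim T=\ell\delta+\dim\Der Q,\qquad\mbox{and, under $(*)$,}\quad\dim T^1(Q)=\dim\Der Q.
\end{equation}
Here $T^1(Q)\subset T$ is the submodule of flat first order deformations.

\begin{lem}\label{reduction}
Let $d=1$ and let $f$ be unstable. Consider the zero scheme in $H_k$ of the linear form $dt$ on $E_k$.
\begin{enumerate}
\item It lies over $\Spec R$, and its points over $0$ are the $\Spec Q/I$ with $I\subset\ann$.
\item If $R=\CC$ and $k=\dim Q/\ann$, it is a reduced point.
\item For $k=\delta$ it is $\Spec R\cap H_\delta$. If $\ann=0$, this is the whole of $\Spec R$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a point of $H_k$ with values in a local algebra $\Lambda$, given by an ideal $I\subset\OO_X\otimes_{\OO_Y}\Lambda$. The image of $E_k\otimes\Lambda$ in $\theta_Y\otimes\Lambda$ is the kernel of the surjection onto $(\TT\otimes\Lambda)/I(\TT\otimes\Lambda)$. So $dt$ vanishes on it if and only if $\Lambda$ is an $R$-algebra and the form induced by $dt$ on $\TT\otimes\Lambda$ kills $I(\TT\otimes\Lambda)$. This proves (1) and the first part of (3). In (2) it shows that $I\subset\ann\otimes\Lambda$. These are direct summands of $Q\otimes\Lambda$ of the same rank, so they are equal.

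If $\ann=0$, the map $\OO_X\otimes_{\OO_Y}R\to\Hom(\theta_Y,R)$, $q\mapsto dt(q\,\cdot)$, is injective modulo the maximal ideal of $R$. Its source has $\delta$ generators and its target is free, so its source is free of rank $\delta$. Thus $\Spec R\subset H_\delta$.
\end{proof}

\section{Local algebras}\label{algebras}

In this section $Q=\OO_r/I$ is local. It is either an Artinian algebra satisfying $(*)$ or the ring of an isolated complete intersection singularity. Let $B$ be the smooth base of its miniversal deformation, $V=T_0B=T^1(Q)$, and $L$ the module of vector fields on $B$ which lift to the total space. Thus $L$ is the kernel of the Kodaira--Spencer map, and its elements vanish at $0$. Their linear parts form a Lie algebra $\g$ acting on $V$. A lift restricts to a derivation $D$ of $Q$, and by versality every $D$ occurs. Comparing first order terms shows that $\g$ is the image of $\Der Q$ under the natural action
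$$(D\psi)(g)=D(\psi(g))-\psi(Dg),\qquad\psi\in\Hom(I,Q),\ g\in I.$$
Note that $(qD)\psi=q(D\psi)$ for $q\in Q$.

For $\lambda\in V^*$ put $K(\lambda)=\{v\in V:\lambda(\g v)=0\}$. If $t$ is a function on $B$ with differential $\lambda$, then $K(\lambda)$ is the Zariski tangent space of $\OO_B/dt(L)$. We call $\lambda$ {\bf admissible} if it is injective on $K(\lambda)$, that is, if
$$\g\lambda+\CC\lambda=V^*.$$
The admissible forms make up a Zariski open set, in which every orbit of the group generated by $\g$ and the scalars is open. So they form a single orbit, if there are any. We then call $Q$ {\bf ordinary} if $K(\lambda)=0$ on this orbit, and {\bf exceptional} if $K(\lambda)$ is a line.

When $Q$ is graded, $E$ denotes its Euler derivation, and $V^*$ is graded by the weights of the deformation parameters.

\begin{prop}\label{ordinary}
Let $\phi$ be a simple function singularity. The following rings are ordinary, and each has a homogeneous admissible form $\lambda$ of positive weight:
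\begin{enumerate}
\item the hypersurface ring $\OO_r/(\phi)$;
\item the Milnor algebra $\OO_r/J_\phi$;
\item the quotient of the Milnor algebra by its socle, if non-zero.
\end{enumerate}
In case (2) the annihilator of $\lambda$ in $Q$ is the socle.
\end{prop}
\begin{proof}
Take $\phi$ weighted homogeneous of degree 1, with weights $w_j$. Let $\rho$ be a homogeneous linear form on the Milnor algebra which is non-zero on the socle. The pairing $\rho(qq')$ is perfect. The socle has degree $\sum(1-2w_j)$, which is less than 1 since $\phi$ is simple.

(1) Here $V$ is the Milnor algebra, and $E$ acts invertibly on $V$. If $v\in K(\rho)$, then $\rho(qEv)=0$ for all $q$, so $v=0$.

(2) For $D\in\Der Q$ put $\lambda_D(\psi)=\rho(\psi(D\phi))$. This kills the trivial deformations, since $\partial_j(D\phi)\in J_\phi$. As $J_\phi/J_\phi^2$ is free on the $\partial_j\phi$, the map $D\mapsto\lambda_D$ is injective. By (\ref{dims}) it is an isomorphism $\Der Q\to V^*$. It raises weights by $1-\sum(1-2w_j)>0$. The normal forms show that $Q$ has no derivations of negative weight, so $V^*$ has positive weights and $E$ is invertible on $V$.

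Take $\lambda=\lambda_E$. Given $D$, there is $q\in Q$ with $\rho\circ D=\rho(q\,\cdot)$, and then $\lambda(D\psi)=\lambda_{qE-D}(\psi)$. Suppose this vanishes for all $\psi$. Then $D=qE$, so $0=\lambda(qE\psi)=\lambda_D(E\psi)$ for all $\psi$, and $D=0$. Hence $\g\lambda=V^*$. Also $\lambda(q\,\cdot)=\lambda_{qE}$ vanishes exactly when $q$ lies in the socle.

(3) Let $F$ be the projection from the total space of the miniversal deformation of the Milnor algebra to its base. It is a stable map with $\ell=0$. We may assume that $\phi$ has type $D$ or $E$, since type $A$ gives nothing new. For $t=\lambda$ we have $R=\CC$, and $\ann$ is the socle. By Lemma \ref{reduction}(2), the zero scheme of $dt$ on $H_{\delta-1}$ is the reduced point $Z$ defined by the socle.

By Lemma \ref{bundle}, $H_{\delta-1}$ is locally the product of the miniversal base of $Z$ and a trivial factor $\CC^e$. The differential of $t$ descends to a homogeneous form $\lambda'$ on $T^1(Z)$. The tangent space of the zero scheme is cut out of $K(\lambda')\oplus\CC^e$ by $e$ equations. It is zero, so $K(\lambda')=0$.
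\end{proof}

The Milnor algebras of $A_{k+1}$, $D_{b+2}$, $E_6$ and $E_7$ are
$$\OO_1/(x^{k+1}),\qquad I_{2,b},\qquad\OO_2/(x^2,y^3),\qquad\OO_2/(x^2+y^3,xy^2).$$
The socle quotients of the last three are
\begin{equation}\label{nonci}
III_{2,b},\qquad\OO_2/(x^2,xy^2,y^3),\qquad\OO_2/(x^2+y^3,xy^2,y^4).
\end{equation}
The algebras coming from $E_8$ lie outside our range of dimensions.

\begin{prop}\label{exceptional}
The algebras $I_{3,b}$, $b\ge4$, and $\Theta$ are exceptional. For a suitable function $t$ on $B$, the ring $\OO_B/dt(L)$ is $\CC[t]/(t^3)$ in the first case and $\CC[t]/(t^4)$ in the second.
\end{prop}
\begin{proof}
The second assertion implies the first. Let $(f_1,f_2)$ be the miniversal family, with fibres $Z$, and let $\rho$ generate the dual of $\OO_Z$. A point of $B$, with values in an Artinian ring, is a zero of $dt(L)$ if and only if $dt$ factors there through the Kodaira--Spencer map. This says that there are $g_1,g_2\in\OO_Z$, necessarily unique, such that
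\begin{align}
\rho(g_1\partial_uf_1+g_2\partial_uf_2)&=\partial_ut\quad\mbox{for each parameter }u,\label{first}\\
g_1\partial_xf_1+g_2\partial_xf_2&=g_1\partial_yf_1+g_2\partial_yf_2=0\quad\mbox{in }\OO_Z.\label{second}
\end{align}

\noindent{\bf Case 1: $I_{3,b}$.} Take
$$f_1=xy-\varepsilon,\qquad f_2=u_0+\sum_{i=1}^3u_ix^i+\sum_{j=1}^bv_jy^j,\qquad t=u_2+v_{b-1},$$
with the conventions $u_3=v_b=1$ and $u_4=v_{b+1}=0$. Let $\rho$ be the coefficient of $x^3$ in the basis $1,x,x^2,x^3,y,\dots,y^{b-1}$. Equations (\ref{first}) say that $g_1$ has no term in $x^3$, and that $g_2=x-y+\kappa$ for a scalar $\kappa$. Comparing extreme terms, we see that (\ref{second}) becomes
$$yg_1+g_2\partial_xf_2\equiv3f_2,\qquad xg_1+g_2\partial_yf_2\equiv-bf_2\pmod{f_1}.$$
Equating coefficients gives $g_1=u_1+3v_1-b(u_2x+x^2)+3\sum_{j\ge2}v_jy^{j-1}$, and leaves
\begin{gather*}
(3-i)u_i=(i+1)\kappa u_{i+1}-(b+i+2)\varepsilon u_{i+2}\qquad(0\le i\le2),\\
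(b-j)v_j=-(j+1)\kappa v_{j+1}-(j+5)\varepsilon v_{j+2}\qquad(0\le j\le b-1),\\
(b+1)u_1+4v_1=0,\qquad u_0=v_0.
\end{gather*}
Give $\kappa$ and $\varepsilon$ the weights 1 and 2. The recurrences express $u_i$ and $v_j$ as homogeneous polynomials of degrees $3-i$ and $b-j$. In particular
$$t=(3-b)\kappa,\qquad2u_1=6\kappa^2-(b+3)\varepsilon,\qquad3u_0=\kappa u_1-3(b+2)\kappa\varepsilon.$$
Since $b\ge4$, the two remaining equations have initial forms proportional to $u_1$ and $u_0$. They therefore define $\CC[\kappa]/(\kappa^3)$.

\medskip
\noindent{\bf Case 2: $\Theta$.} Take $f_1=x^2+P(y)$ and $f_2=A(y)+xC(y)$, where
$$P=y^3+p_1y+p_0,\qquad A=y^4+a_3y^3+\dots+a_0,\qquad C=c_2y^2+c_1y+c_0,$$
and put $t=3a_3+c_2+\frac32c_2^2$. Let $\rho$ be the coefficient of $xy^3$ in the basis $y^i,xy^i$ $(0\le i\le3)$. With $x,y$ of weights $3,2$, it kills all polynomials of weight at most 8, and $\rho(x^2y^2)=c_2$. So (\ref{first}) says that
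$$g_1=G_0(y)+xG_1(y),\qquad g_2=3x+\eta,\qquad\eta=y+\kappa,$$
with $\deg G_0\le3$ and $\deg G_1\le1$.

Modulo $f_1$, a multiple of $f_2$ of weight at most 9 is a scalar multiple. We apply this to the first equation in (\ref{second}), which forces $\deg G_0\le2$, and then to the second. For some scalars $l_1,l_2$ we obtain
\begin{align*}
2G_0+3C&=l_1C,&\eta C-2PG_1&=l_1A,\\
P'G_0+\eta A'-3PC'&=l_2A,&P'G_1+3A'+\eta C'&=l_2C.
\end{align*}
The leading coefficients give $G_1=\sigma-4\eta$ for a scalar $\sigma$, and then $l_1=8$, $G_0=\frac52C$ and $l_2=4+\frac32c_2$.

Now expand in powers of $\eta$. Eleven equations remain, in eleven unknowns: $\sigma$, the coefficients of $C$, and the non-leading coefficients of $P$ and $A$. (The coefficient of $\eta^2$ in $P$ is $-3\kappa$.) Grade the unknowns so that $\eta,\sigma,P,C,A$ are homogeneous of degrees $1,1,3,3,4$. The initial forms of the equations are
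$$\eta A'=4A,\qquad\eta C-2PG_1=8A,\qquad P'G_1+3A'+\eta C'=4C.$$
Solving from the top coefficient downwards gives
$$A=\eta^4,\qquad P=\eta^3+\frac\sigma8\eta^2+\frac{\sigma^2}{40}\eta+\frac{7\sigma^3}{1280},\qquad C=\sigma\eta^2+\frac{\sigma^2}{20}\eta+\frac{\sigma^3}{160}.$$
The constant term of the second equation is then a non-zero multiple of $\sigma^4$. So the initial forms are a regular sequence, and the associated graded ring of $\OO_B/dt(L)$ is $\CC[\sigma]/(\sigma^4)$. The initial form of $t$ is $12\kappa+c_2=\sigma/2$, so $t$ generates the maximal ideal.
\end{proof}

\begin{prop}\label{list}
Let $(n,p)$ be nice dimensions with $n\ge p-1$, and let $Q$ be the ring of the fibre of a non-submersive stable germ $(\CC^{n+1},0)\to(\CC^{p+1},0)$. Then $Q$ is quasihomogeneous, and satisfies $(*)$ if $p\ge n$. If $Q$ has an admissible form, it is one of the rings in Propositions \ref{ordinary} and \ref{exceptional}.
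\end{prop}
\begin{proof}
The contact class has codimension $c\le n+1$ in jet space. The non-simple classes fill a set of codimension greater than $n$ in which no orbit is open. Hence the class of $Q$ is simple.

\medskip
\noindent{\bf Step 1: $n>p$.} By \cite{giusti}, $Q$ is a simple hypersurface singularity or a quasihomogeneous curve of embedding dimension 3. We exclude the curves. For these, $\Der Q$ is generated by $E$ and the Hamiltonian field (\cite{aleksandrov}). The latter extends to a vertical field on the miniversal family, so acts trivially on $V$. Thus $\g$ acts on the socle of $V$ through $\CC E$. It suffices to show that this socle has dimension at least 3, for it then contains some $v\ne0$ with $\lambda(v)=\lambda(Ev)=0$.

By local duality, $V={\rm Ext}^1(\Omega^1_Q,Q)$ is dual to the torsion of $\Omega^1_Q$, so we must show that the torsion needs three generators. It is killed by contraction with $E$, so lies in $\m\Omega^1_Q$. It contains the three forms $\iota_E(dx_i\wedge dx_j)$, and these are independent modulo $\m^2\Omega^1_Q$. Indeed, if a combination of them equals $dg$ modulo $\m^2\Omega^1_{\CC^3}$, with $g\in I$, then contraction gives $Eg\in\m^3$. So $g\in\m^3$ and the combination is trivial.

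\medskip
\noindent{\bf Step 2: the Artinian algebras.} For $p=n$ we have $c\le9$. Besides the curvilinear algebras, the list in \cite{giusti} gives $I_{a,b}$ with $a+b\le9$, and the ideals
$$(x^2,y^3),\qquad(x^2+y^3,xy^2),\qquad(x^2+y^4,xy^2),\qquad(x^2+y^3,y^4).$$

For $p=n+1$ we have $c=\dim T-1=\delta-1+\dim\Der Q\le15$. Corank $r$ has codimension $r(r+1)$, so $r\le3$, and $(*)$ holds. Corank at most 1 gives the curvilinear algebras.

Let $r=2$. If $I$ contains a Morse function, then $Q$ is $I_{a,b}$ or $III_{a,b}$. These have $c=2(a+b)-1$ and $2(a+b)-2$, so $a+b\le8$. If the quadratic parts span $\langle x^2\rangle$, we arrange that two of the three equations lie in $\m^3$, and consider their cubic parts modulo $x^2$.
\begin{itemize}
\item If one of these involves $y^3$, we get $(x^2,y^3)$ or $(x^2,xy^2,y^3)$.
\item If they span $\langle xy^2\rangle$, we get $(x^2+y^i,xy^2,y^j)$ with $i\ge3$, $j\ge4$. For $(i,j)=(3,4),(3,5),(4,4),(4,5)$ we have $c=13,14,14,15$. All other classes of this form are specialisations of the last.
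\end{itemize}
Two strata remain, on which these cubic parts, or all the quadratic parts, vanish. Each is irreducible of codimension 15. Their open orbits are $(x^2+y^3,xy^3,y^4)$ and $(x^2y,xy^2,x^3-y^3)$.

Let $r=3$. We use the classification of linear systems of conics (see \cite{AEI}). The stratum where the four quadratic parts are dependent is irreducible of codimension 15. It has no open orbit, since nets of conics have a modulus. Thus
\begin{equation}\label{nets}
\mbox{in corank 3, dependent quadratic parts imply }c\ge16.
\end{equation}
Otherwise they span the orthogonal complement of a pencil of conics. The orbits of codimension at most 3 are
\begin{gather*}
(xy,yz,xz,x^2+y^2+z^2),\quad(y^2,yz,xz,x^2+z^2),\quad(z^2,yz,xz-y^2,x^2),\\
(x^2,y^2,xz,yz),\quad(y^2,yz,xz,xy+z^2),
\end{gather*}
of codimensions $0,1,2,2,3$. The first three ideals contain $\m^3$. For the fourth, the 3-jet reduces to $(x^2+\alpha z^3,y^2+\beta z^3,xz,yz)$, which is sufficient unless $\alpha=\beta=0$. This gives one class with $c=14$ and one with $c=15$. For the fifth only the open orbit occurs. The resulting six algebras are the last six in the table below.

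\medskip
\noindent{\bf Step 3: exclusion.} The table lists all the algebras from Step 2 which are not in Propositions \ref{ordinary} and \ref{exceptional}. Exponents denote multiplicities.

\begin{center}\footnotesize
\begin{tabular}{l|l|l|l|l}
algebra or ideal&$x,y,(z)$&weights of $V^*$&weights of $\Der Q$&$e$\\\hline
$I_{3,3}$&$1,1$&$1^2,2^3,3$&$0,1^3,2^2$&1\\
$I_{4,4}$&$1,1$&$1^2,2^3,3^2,4$&$0,1^2,2^3,3^2$&1\\
$I_{4,5}$&$5,4$&$4,5,8,9,10,12,15,16,20$&$0,4,5,8,10,11,12,15,16$&10\\
$III_{3,3}$&$1,1$&$1^4,2^2$&$0^2,1^4$&1\\
$III_{3,4}$&$4,3$&$3^2,4^2,6,8,9$&$0^2,3,4,5^2,6$&4\\
$III_{3,5}$&$5,3$&$3^2,5^2,6,9,10,12$&$0^2,3,5,6,7^2,9$&5\\
$III_{4,4}$&$1,1$&$1^4,2^2,3^2$&$0^2,1^2,2^4$&1\\
$(x^2,xy^2,y^4)$&$2,1$&$1^4,2^5$&$0^3,1^4,2^2$&1\\
$(x^2+y^4,xy^2)$&$2,1$&$1^2,2^3,3^2,4^2$&$0,1^2,2^3,3^2,4$&1\\
$(x^2+y^4,xy^2,y^5)$&$2,1$&$1^3,2^4,3^2$&$0,1^4,2^3,3$&1\\
$(x^2y,xy^2,x^3-y^3)$&$1,1$&$1^6,2^3$&$0,1^6,2^2$&1\\
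$(x^2+y^3,xy^3,y^4)$&$3,2$&$1,2^2,3^2,4^2,5,6$&$0,1,2^2,3^2,4^2,5$&$3^\dagger$\\\hline
$(xy,yz,xz,x^2+y^2+z^2)$&$1,1,1$&$1^6,2$&$0,1^6$&1\\
$(y^2,yz,xz,x^2+z^2)$&$3,4,3$&$2^3,3^2,4,5,6$&$0^2,2,3^3,4^2$&2\\
$(z^2,yz,xz-y^2,x^2)$&$4,5,6$&$2^2,3^2,4,5,6,7,8$&$0^2,1,3,4^2,5^2,6$&4\\
$(xy,yz,xz,x^2+y^2+z^3)$&$3,3,2$&$2^2,3^4,4,6$&$0,2,3^4,4^2$&2\\
$(y^2,yz,xz,x^2+z^3)$&$3,4,2$&$1,2^3,3,4^2,5,6$&$0^2,2^2,3^2,4^2,5$&2\\
$(y^2+x^3,yz,xz,xy+z^2)$&$4,6,5$&$2,3,4^2,5,6^2,8,10$&$0,2,4^2,5,6^2,7,8$&4
\end{tabular}
\end{center}

\noindent The entries are the weights of the kernel, and of the dual of the cokernel, of the Jacobian map $Q^r\to\Hom(I,Q)$. Both spaces have dimension $r\delta$. The second is obtained by perturbing the equations of a complete intersection, or the Hilbert--Burch matrix of a planar ideal. In the last six rows one perturbs the fourth equation and the Hilbert--Burch matrix of the curve defined by the first three.

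Let $w$ be the least weight of $V^*$. For any $\lambda$, the image of $\g\lambda+\CC\lambda$ in $V^*/V^*_{>e}$ has dimension at most $1+\dim(\Der Q)_{\le e-w}$. When $e=w$ the summand 1 can be dropped, because $E\lambda$ and $\lambda$ have proportional images. In every row except the one marked $\dagger$, this bound is less than $\dim V^*_{\le e}$. So $\lambda$ is not admissible.

In the marked row both numbers are 5. The part of $V^*$ of weight 1 is spanned by the form which takes $\psi$ to the coefficient of $xy^2$ in $\psi(y^4)$. The derivations of weight 2 are spanned by $xy\partial_x$ and $y^2\partial_y$. Each carries this form to a multiple of the coefficient of $xy$ in $\psi(y^4)$. The bound therefore drops to 4.
\end{proof}

\section{$\A_e$-codimension 1 multi-germs}\label{multigerms}

Let $f$ be unstable, with a 1-parameter stable unfolding $F$. Put $M=Y$ if $n\ge p$, and $M=H_\delta$ if $p=n+1$. In either case $M$ is the base of a versal deformation of the fibre, so
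$$M\simeq B_1\times\dots\times B_{|S|}\times\CC^e,$$
where $B_i$ is the miniversal base of $Q_i$. The module $L$ of liftable fields on $M$ is generated by those of the $B_i$ and the coordinate fields of $\CC^e$. Put $R_M=\OO_M/dt(L)$. By Lemma \ref{reduction}, this is a non-zero quotient of $R$, and it equals $R$ if $n\ge p$ or $\ann=0$. Let $\lambda_i$ be the restriction of $\lambda$ to $V_i=T^1(Q_i)$.

\begin{lem}\label{split}
If $\dim R_M/tR_M=1$, then every $\lambda_i$ is admissible. If $R_M=\CC$, then in addition every $Q_i$ is ordinary.
\end{lem}
\begin{proof}
The tangent space $K$ of $R_M$ is the kernel of a linear map $\bigoplus K(\lambda_i)\oplus\CC^e\to\CC^e$. By hypothesis $dt$ is injective on $K$, and it vanishes on $\CC^e$. So $K\cap\CC^e=0$, and $K$ projects isomorphically onto $\bigoplus K(\lambda_i)$. Hence $\sum\lambda_i$ is injective on this sum, and the sum is zero if $K=0$.
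\end{proof}

\begin{lem}\label{faithful}
Let $p=n+1$, and suppose that $\lambda_i$ is admissible. Put $\ann_i=\ann\cap Q_i$.
\begin{enumerate}
\item If $Q_i$ is not a complete intersection, then $\ann_i=0$.
\item If $Q_i$ is a complete intersection, then $T_i=V_i\oplus Q_i$, and $\ann_i=0$ whenever $\lambda$ is non-zero on the socle of the second summand.
\item If $Q_i$ is an ordinary complete intersection, then $\ann_i$ is contained in the socle.
\end{enumerate}
\end{lem}
\begin{proof}
For (2), choose the last equation of the fibre to be $0$. Part (3) follows from Proposition \ref{ordinary}, since the admissible forms are a single orbit under automorphisms and scalars.

In (1), $Q_i$ is one of the algebras (\ref{nonci}), and has a 2-dimensional socle. The module $T_i$ is the quotient of $Q_i^3$ by the submodule generated by the two partial derivatives of the triple of equations. Let $s\ne0$ lie in the socle. Then $sT_i\subset V_i$, since the equations are minimal generators. The submodule contains no non-zero vector of the form $(\alpha s,0,\beta s)$ in the first case of (\ref{nonci}), and none of the form $(0,\alpha s,\beta s)$ in the other two. Thus $\dim sT_i\ge2$.

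As $s$ ranges over a projective line, the forms killing some $sT_i$ make up a proper closed subset of $V_i^*$. This subset is invariant under automorphisms and scalars, so it misses the open orbit.
\end{proof}

\begin{thm}\label{classification}
Let $(n,p)$ be nice dimensions with $n\ge p-1$. Passing to the miniversal unfolding gives a bijection between
\begin{itemize}
\item the $\A$-classes of multi-germs $(\CC^n,S)\to(\CC^p,0)$ of $\A_e$-codimension 1, and
\item the $\A$-classes of stable multi-germs $(\CC^{n+1},S)\to(\CC^{p+1},0)$, other than a single fold or immersion, for which every $Q_i$ appears in Proposition \ref{ordinary} or \ref{exceptional}.
\end{itemize}
If $p=n+1$, these germs have $\ann=0$. If all the $Q_i$ are ordinary, then $f$ is quasihomogeneous and $R=\CC$. Otherwise exactly one $Q_i$ is exceptional, and $\dim R$ is 3 for $I_{3,b}$ and 4 for $\Theta$.
\end{thm}
\begin{proof}
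A mono-germ unfolded by a fold or an immersion is stable. So the map is well defined by Lemma \ref{split} and Proposition \ref{list}. It is injective by Lemma \ref{unique}. It remains to construct a section of each $F$ in the second list, with the stated properties. Since $\sum\dim T_i\le p+1$, at most one $Q_i$ is exceptional.

By Mather's classification \cite{mather}, we may take $Y=\prod Y_i\times\CC^e$, where the $i$-th branch of $F$ is the product of a minimal stable germ $F_i$, with target $Y_i$, and the identity on the other factors. We choose a function $t_i$ on each $Y_i$ as follows.
\begin{itemize}
\item If $n\ge p$, then $Y_i=B_i$. Take the linear form of Proposition \ref{ordinary} or the function of Proposition \ref{exceptional}.
\item If $p=n+1$ and $Q_i$ is a complete intersection, then $Y_i=B_i\times Q_i$. Add to the same function the socle coordinate of the second factor.
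\item If $Q_i$ is one of (\ref{nonci}), extend the homogeneous admissible form to a homogeneous linear form on $Y_i$.
\end{itemize}
Following the concatenations and augmentations of \cite{CMW}, put
$$t=\sum t_i+w_1^2+\dots+w_e^2.$$
If $p=n+1$, Lemma \ref{faithful} gives $\ann=0$. So in all cases $R=R_M$, which is the tensor product of the corresponding rings for the $B_i$. It is $\CC$, $\CC[t]/(t^3)$ or $\CC[t]/(t^4)$, as claimed, and $\dim R/tR=1$.

The section $t=0$ is a germ between smooth spaces provided that $t\circ F$ is a submersion. If $|S|\ge2$ this is clear, since each $t_j$ is a coordinate on the sources of the other branches. If $|S|=1$, the condition is that $\ann$ should not be the maximal ideal of $Q$. This holds for all our choices except the fold and the immersion.

Suppose finally that all the $Q_i$ are ordinary. Then each $F_i$ has positive weights for which $t_i$ is homogeneous. In the first case above, this is shown in the proof of Proposition \ref{ordinary}. In the second, we choose the degree of the last equation so that the socle coordinate has the weight of the admissible form; the other coordinates on $Q_i$ then have greater weight. In the third, the weights of $x,y$ for the algebras (\ref{nonci}) are $(b,2)$, $(4,3)$ and $(3,2)$, and the presentation of $T_i$ shows that all parameters have positive weight. After rescaling the weights of each $F_i$, the function $t$ is homogeneous. Hence $f$ is quasihomogeneous.
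\end{proof}

\section{Topology}\label{topology}

We first adapt the counting argument of Siersma \cite{siersma} and of Damon and Mond \cite{DM}; for part (2), compare \cite{forms}. Let $(N,0)$ be smooth of dimension $m+d$, and let $t:(N,0)\to(\CC^d,0)$ and $0\ne h\in\OO_N$ be given. Let $\cal E$ be a bundle of rank $m+d$, with a map to the tangent bundle which is an isomorphism off $h^{-1}(0)$, and with a linear form $a$ such that $v(h)=a(v)h$.

Assume that $dt:{\cal E}\to\CC^d$ is onto along $N_0\setminus\{0\}$ and along a general fibre $N_u$ of $t$. Fibres are taken in a Milnor neighbourhood. Put
$$\nu=\begin{cases}(-1)^m\chi(N_u\setminus h^{-1}(0))&\mbox{if }h(0)=0,\\(-1)^m(\chi(N_u)-1)&\mbox{if }h(0)\ne0.\end{cases}$$
We call a zero of $h$ an {\bf Euler point} if some element of the fibre of $\cal E$ there has zero tangent vector and $a\ne0$. By Lemma \ref{bundle}(2), a non-reduced $Z\in H_k$ with quasihomogeneous components is an Euler point.

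\begin{lem}\label{count}
\begin{enumerate}
\item If $m\ge1$, and every zero of $h$ at which $dt$ is onto is an Euler point, then $\nu\ge\dim\coker(dt:{\cal E}_0\to\CC^d)$.
\item If $d=1$, and every zero of $h$ is an Euler point, then $\nu=\dim\OO_N/dt({\cal E})$.
\end{enumerate}
\end{lem}
\begin{proof}
If $h(0)\ne0$, then $\nu$ is the Milnor number of the isolated complete intersection singularity $N_0$. In that case (1) follows from $\mu\ge\tau$ (\cite{LS}), and (2) is Milnor's formula, which also holds when $N$ is a point. So assume $h(0)=0$.

We claim that $\nu$ is the number of critical points of $h$ on $N_u\setminus h^{-1}(0)$, counted with multiplicity. This is trivial for $m=0$. Let $m\ge1$. Near each zero of $h$ on $N_0\setminus\{0\}$, the coordinate fields of $\CC^d$ lift to sections of $\cal E$ with $a=0$, so $h$ is a trivial family there. Hence for small $\gamma$, and $u$ much smaller, the levels of $h$ on $N_u$ with $0<|h|\le\gamma$ are transverse to the boundary.

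The part of $N_u$ where $|h|\ge\gamma$ is homeomorphic to the same part of $N_0$. This has Euler characteristic zero, by the Milnor fibration of $h$ on $N_0$. The part where $0<|h|\le\gamma$ maps to a punctured disc, and is a fibration apart from isolated critical points. Each of these contributes $(-1)^m$ times its Milnor number. This proves the claim.

(1) Let $\cal C$ be the cokernel of $(dt,a):{\cal E}\to\OO_N^{d+1}$. Its support meets $N_0$ at most in $0$, so has codimension at least $m$. This is the generic value for a matrix of size $(d+1)\times(m+d)$. By \cite{BR}, $\cal C$ is zero or Cohen--Macaulay of dimension $d$, and so it is free over $\OO_{\CC^d}$. On $N_u$ it is supported off $h^{-1}(0)$, where it is the Jacobian algebra of $h|_{N_u}$. Its rank is therefore $\nu$. Since $\cal C$ surjects onto $\coker dt$, (1) follows.

(2) The $m+1$ equations $dt=sa$ on $\cal E$ define a subspace $\Gamma\subset N\times\CC$. Its fibre over $s=0$ has the finite-dimensional ring $\OO_N/dt({\cal E})$. So $\Gamma$ is a complete intersection curve, and the dimension of that ring is the degree of $s$ on $\Gamma$.

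For $s\ne0$, $\Gamma$ contains no Euler point, and its equations read $dt=s\,dh/h$. On each branch of the relative critical curve of $h$ outside $h^{-1}(0)$, the function $s=h\,dt/dh$ has the same order as $t$. Thus away from the origin $\Gamma$ is isomorphic to this curve, and the degree of $s$ on $\Gamma$ equals the degree of $t$, which is $\nu$.
\end{proof}

Now let $p=n+1$, and let $F$ have any number $d$ of parameters. For general $u$, let $U_k(u)$ be the part of $U_k$ lying over the Milnor ball in $t^{-1}(u)$, and put
$$\mu_k=(-1)^{n+1-k}\left(\chi(U_k(u))-\binom{|S|}k\right).$$
The next lemma is a numerical form of results of Goryunov and Mond \cite{GM} and Houston \cite{houston}. We include a proof; for the facts on perverse sheaves and vanishing cycles see \cite{dimca}.

\begin{lem}\label{sum}
We have $\mu(f)=\sum_{k\ge1}\mu_k$, and $\mu_k\ge0$ for $k\le n+2$.
\end{lem}
\begin{proof}
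For $j\ge1$ we have $\sum_{k\ge1}(-1)^{k-1}\binom jk=1$. Taking $j$ to be the number of preimages of a point shows that the image of $f_u$ has Euler characteristic $\sum(-1)^{k-1}\chi(U_k(u))$. Subtracting the same identity for $j=|S|$ gives the formula.

Let $G$ be the restriction of $F$ over a general line in $\CC^d$. The sheaf ${\cal F}=\bigwedge^kG_*\QQ$ is a direct summand of the direct image of the constant sheaf on the $k$-fold fibre product of $G$. That space is defined by $(k-1)(n+2)$ equations in a manifold of dimension $k(n+1)$. So ${\cal F}[n+2-k]$ satisfies the cosupport condition. As $G$ is stable off the origin, the support of $\cal F$ has dimension at most $n+2-k$. Thus ${\cal F}[n+2-k]$ is perverse.

Its perverse vanishing cycles with respect to the parameter are supported at the origin, since elsewhere $G$ is locally a trivial unfolding. They therefore form a single vector space, whose dimension is $\mu_k$.
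\end{proof}

Call a point $Z\in H_k$ over $0$ {\bf critical} if $dt:E_k\to\CC^d$ is not onto there. At any other point, the flows of sections of $E_k$ trivialise the pair $(H_k,U_k)$ over $\CC^d$. Suppose that the critical points are finite in number and satisfy $(*)$, and that either $H_k\to Y$ is finite or $d=1$. Then
\begin{equation}\label{local}
\mu_k=\sum_{Z\ {\rm critical}}\nu(Z),
\end{equation}
where $\nu(Z)$ is the number $\nu$ for $N=(H_k,Z)$, ${\cal E}=E_k$ and $m=n+1-k$. In the first case this holds because the preimage of a Milnor ball is a disjoint union of Milnor neighbourhoods. In the second it holds because vanishing cycles commute with proper direct images; we apply this to the constant sheaf on $U_k$, extended by zero.

\begin{prop}\label{formula}
\begin{enumerate}
\item Let $p=n+1$, and let $f$ be unstable with a 1-parameter stable unfolding. Then $\mu_\delta=\dim R_M$. If $\ann=0$, then $\mu(f)=\dim R$.
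\item If $n\ge p$ and $f$ has $\A_e$-codimension 1, then $\mu(f)=\dim R$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) All fibres of $F$ have quasihomogeneous components, by Proposition \ref{list}. So (\ref{local}) and Lemma \ref{count}(2) give $\mu_\delta=\dim R_M$. If $\ann=0$, Lemma \ref{reduction} shows that $R_M=R$, and that $H_k$ has no critical points for $k<\delta$.

(2) Apply Lemma \ref{count}(2) with $N=Y$, with $h$ an equation of the discriminant, and with ${\cal E}=\Lift F$, which is free (\cite{looijenga}, Chapter 6). Every zero of $h$ is an Euler point. For $n=p$ this follows as in (1). For $n>p$ the fibres have only simple hypersurface singularities, whose discriminants are weighted homogeneous. Finally, the complement of the discriminant of $f_u$ in the ball has Euler characteristic $(-1)^p\mu(f)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{thm}\label{main1}
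Let $f:(\CC^n,S)\to(\CC^p,0)$ have $\A_e$-codimension 1, with $n\ge p-1$ and $(n,p)$ nice dimensions. Then $f$ is quasihomogeneous and $\mu(f)=1$, with exactly the following exceptions, none of which is quasihomogeneous.
\begin{enumerate}
\item One branch has local algebra $I_{3,b}$, $b\ge4$, and $\mu(f)=3$. This occurs precisely for $p=n$, $b+2\le n\le8$, and for $p=n+1$, $2b+4\le n\le14$.
\item $n=p=8$, $f$ is a mono-germ with local algebra $\Theta$, and $\mu(f)=4$.
\end{enumerate}
\end{thm}
\begin{proof}
The values of $\mu$, and quasihomogeneity in the ordinary case, follow from Theorem \ref{classification} and Proposition \ref{formula}. By (\ref{dims}), the dimension of $T$ for $I_{3,b}$ is $b+3$ when $p=n$ and $2b+6$ when $p=n+1$. For $\Theta$ it is 9 and 17 respectively. The condition $\sum\dim T_i\le p+1$ gives the stated ranges.

Suppose that $f$ is quasihomogeneous. It then has a homogeneous miniversal unfolding, with parameter of some weight $w$. The Euler field is liftable and takes $t$ to $wt$. If $w\ne0$, then $R=R/tR=\CC$ and $\mu(f)=1$. If $w=0$, the perturbations of $f$ are weighted homogeneous, so have contractible discriminants. Neither is compatible with $\mu(f)\ge3$.
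\end{proof}

For the converse we must first reduce to a single parameter.

\begin{prop}\label{opsu}
If $p=n+1\le15$ and $\mu(f)\le1$, then $d_0(f)\le1$.
\end{prop}
\begin{proof}
Fix $n$, and suppose there are germs with $\mu\le1$ and $d_0\ge2$. Among them choose $f$ with $\delta$ least, then with $|S|$ greatest, and then with the least sum of the coranks of its branches. The image Milnor number is upper semicontinuous in the nice dimensions (\cite{excellent}, Section 2). So any multi-germ of a small deformation of $f$ with $\dim T\ge n+3$ is again a counterexample.

\medskip
\noindent{\bf Step 1: all branches have corank at most 3.} A branch of corank at least 5 deforms to one of corank 4, for which $\dim T\ge21$. This contradicts the choice of $f$.

A branch of corank 4 unfolds a germ $(\CC^4,0)\to(\CC^5,0)$ of rank 0, with quadratic parts $q_1,\dots,q_5$. Quadrics of rank at most 2 have codimension 3. So we may assume that $q_1$ is divisible by a coordinate $w$. Adding $\varepsilon w$ to the fifth component gives a branch of corank 3 with dependent quadratic parts. By (\ref{nets}) it has $\dim T\ge17\ge n+3$, again a contradiction.

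Thus $Q$ satisfies $(*)$, and $M=H_\delta$ is smooth of codimension $\delta$ in $Y$.

\medskip
\noindent{\bf Step 2: $|S|<\delta=n+1$ and $\mu_n=0$.} If $\delta\le n$, Lemma \ref{count}(1) applies to $M$. Indeed, where $dt$ is onto, $f_u$ is stable, and its fibre is quasihomogeneous. We get $\mu(f)\ge\mu_\delta\ge d_0\ge2$. Hence $\delta\ge n+1$.

Let $P$ be the number of $(n+1)$-tuple points of a stable perturbation. Summing the terms with $k\ge n+1$ in Lemma \ref{sum} gives
$$\mu(f)=\sum_{k\le n}\mu_k+P-\binom{|S|-1}n.$$
Since $U_\delta$ is dense in $M$, $f$ deforms to a multi-germ with $\delta$ immersive branches. Any $n+1$ of these have an isolated intersection, which persists under perturbation. So $P\ge\binom\delta{n+1}$. This gives $\mu(f)\ge2$ if $\delta\ge n+3$, and also if $\delta=n+2>|S|$.

If $\delta=|S|$, all branches are immersions, and their conormals span a space of dimension $\delta-d_0\le\delta-2$. For $\delta=n+2$, any $n+1$ branches then meet with multiplicity at least 2, so $P\ge2(n+2)$. For $\delta=n+1$ we have $P\ge4$. In both cases $\mu(f)\ge2$.

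Only $|S|<\delta=n+1$ remains. Here $P\ge1$ forces $\mu_n=0$.

\medskip
\noindent{\bf Step 3: all branches have corank at most 1.} Suppose not. Then the origin lies in the set $W\subset M$ over which the fibre has at most $\delta-2$ points. This is the set where the trace form, a symmetric matrix, has corank at least 2. So $W$ has codimension at most 3 in $M$.

At each point of $W$ the fibre has at least two independent derivations, so $\dim T\ge n+3$ by (\ref{dims}). By the choice of $f$, no branch splits or drops its corank along $W$. We show that for a branch of corank 2 or 3, of multiplicity $j\le15$, this imposes at least four conditions on its miniversal base, which is a contradiction.

In corank 2, the subschemes of length $j$ supported at a given point of the plane form an irreducible variety of dimension $j-1$ (\cite{briancon}). The non-curvilinear ones therefore have dimension at most $j-2$, and there is only one when $j=3$. Allowing the point to move, we get codimension at least 4 in $\Hilb^j(\CC^2)$.

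In corank 3, the flat locus has codimension $j$ in the target of the stable branch, and the image of the corank 3 locus has codimension 13. Stable maps are transverse to contact classes. So it suffices to show that, among germs $(\CC^3,0)\to(\CC^4,0)$ of rank 0, multiplicity $j$ has codimension at least $j-9$. Consider the base scheme in $\mathbb P^2$ of the four quadratic parts.
\begin{itemize}
\item If it is not finite and reduced, it contains a non-reduced scheme of length 2. Such germs form an irreducible set of codimension 5. This set contains $(x^2+z^3,xz,y^2,xy)$, which has multiplicity at most 10. So its members of multiplicity greater than 10 have codimension at least $6\ge j-9$.
\item Otherwise, by Bertini's theorem, we may assume that the first two conics meet transversely. The first two components then define four smooth curves with tangents in general position. The restrictions to these curves of an element of $\m^2$ are four arbitrary series of order at least 2. For the third component, their orders must add up to at least $j$. This imposes at least $j-8$ conditions.
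\end{itemize}

\noindent{\bf Step 4.} Now all the subschemes $Z$ are curvilinear, and $H_n\to Y$ is finite. Let $s$ span the socle of a non-immersive branch. Then $\dim sT=1$. So at the point $\Spec Q/(s)$ of $H_n$, the cokernel of $dt$ has dimension at least $d_0-1\ge1$. By (\ref{local}) and Lemma \ref{count}(1), with $m=1$, we get $\mu_n\ge1$. This contradicts Step 2.
\end{proof}

\begin{thm}\label{main2}
Let $f:(\CC^n,S)\to(\CC^{n+1},0)$ be $\A$-finite, of any corank, with $n\le14$. Then $\mu(f)=1$ if and only if $f$ is quasihomogeneous and has $\A_e$-codimension 1. If $n\le11$, then $\mu(f)=1$ if and only if $f$ has $\A_e$-codimension 1.
\end{thm}
\begin{proof}
In view of Theorem \ref{main1}, we need only show that $\mu(f)=1$ implies codimension 1. Such an $f$ is unstable, and has a 1-parameter stable unfolding by Proposition \ref{opsu}. So $\delta\le\dim T\le n+2$, and all the $\mu_k$ are non-negative. By Proposition \ref{formula}, $\mu_\delta=\dim R_M\ge1$. Hence $R_M=\CC$, and $\mu_k=0$ for $k<\delta$. By Lemma \ref{split}, each $Q_i$ is ordinary and each $\lambda_i$ is admissible.

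Suppose $\ann\ne0$, and put $k=\dim Q/\ann$. Then $1\le k<\delta$, as $\lambda\ne0$. By Lemma \ref{reduction}(1), the only critical point of $H_k$ is $Z=\Spec Q/\ann$. By Lemma \ref{faithful}, each component of $Z$ is some $Q_i$, or the socle quotient of a complete intersection $Q_i$. These algebras are planar and are among those with $c\le15$ in Proposition \ref{list}. So all their deformations have quasihomogeneous components. Lemma \ref{count}(2) and (\ref{local}) now give $\mu_k\ge1$, a contradiction.

Therefore $\ann=0$ and $R=R_M=\CC$, so $f$ has $\A_e$-codimension 1.
\end{proof}

Since $\mu(f)=0$ only for stable germs (\cite{weak}), we obtain the following case of Mond's conjecture.

\begin{cor}
In all nice dimensions $(n,n+1)$, and in every corank, the inequality $\mu(f)\ge\A_e\mbox{\rm-codim}(f)$ holds for multi-germs of $\A_e$-codimension at most 2.\qed
\end{cor}

\end{document}
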